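\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cF}{\mathcal F}
\newcommand{\bK}{\mathbf K}

\begin{document}

\title[Schauder's fixed point property]{The Schauder fixed point property for commutative groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the commutative groups whose continuous, not necessarily affine, actions on compact convex sets always have a common fixed point. They are the torsion groups in which at most two primary components fail to be locally cyclic, and the groups of torsion-free rank one whose torsion subgroup is a $p$-group. This answers a question of Lau and Zhang for discrete commutative groups. The main step is a fixed point theorem for finite groups, proved with Morava $K$-theory. We also determine the finite groups that share a fixed point with every continuous mapping commuting with them, and we show that an infinite finitely generated group with the property maps onto $\Z$.
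\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $K$ be a nonempty compact convex subset of a separated locally convex space. By the Schauder--Tychonoff theorem, each continuous self-mapping of $K$ has a fixed point. By the Markov--Kakutani theorem, each commuting family of continuous \emph{affine} self-mappings has a common fixed point, and Day \cite{Day} showed that the corresponding property of a semigroup is exactly left amenability. For mappings that are not affine, commutativity is not enough. Boyce \cite{Boyce} and Huneke \cite{Huneke} found two commuting continuous self-mappings of $[0,1]$ with no fixed point in common.

Let $S$ be a semigroup. All groups and semigroups in this paper are discrete. Lau and Zhang \cite[Section~4]{LZ} say that $S$ has the \emph{Schauder fixed point property} if the following holds.
\begin{description}
\item[($F_S$)] Whenever $S$ acts by continuous mappings on a set $K$ as above, some point of $K$ is fixed by all of $S$.
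\end{description}
They placed ($F_S$) strictly between extreme left amenability and left amenability, gave a list of examples, and asked what the property characterizes \cite[Question~5]{LZ}. It is known that each of the following conditions on a group $G$ implies ($F_S$):
\begin{enumerate}
\item[(a)] $G$ is locally cyclic, for instance $G=\Q$ (by Schauder's theorem and compactness, as in \cite{LZ});
\item[(b)] $G$ is finite of prime power order (by Smith theory \cite[Chapter~III]{Bredon}).
\end{enumerate}
In the other direction, Oliver \cite{Oliver}, continuing work begun by Conner and Floyd \cite{CF}, determined the finite groups that act smoothly on a disc without fixed points. Among them is $C_{30}\times C_{30}$, where $C_n$ is the cyclic group of order $n$. It follows that $\Z^2$ fails ($F_S$). Groups with ($F_S$) have recently been studied by Monod, Tamuz and Teryoshin \cite{MTT}. Only part of their paper was available to us, and we claim no priority for anything that is also proved there.

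These results do not decide groups as small as $C_6\times C_6$ or $\Z\times C_6$. For smooth actions on a disc, one argues with Euler characteristics of the fixed point sets of subgroups. For continuous actions on an infinite-dimensional convex set, these sets need not be neighbourhood retracts, and that argument is unavailable. We shall see that the first group has ($F_S$) and that the second does not.

The main purpose of this paper is to find the exact nonlinear counterpart of the Markov--Kakutani theorem for groups. In Section~\ref{commutative} we prove (Theorem~\ref{main}) that \emph{a commutative group has $(F_S)$ if and only if either it is a torsion group with at most two primary components that are not locally cyclic, or it has torsion-free rank one and its torsion subgroup is a $p$-group.}

The proof rests on two results. In Section~\ref{finite} we show (Theorem~\ref{AQC}) that the direct product of an abelian $p$-group, a $q$-group and a cyclic group, of coprime finite orders, has ($F_S$). There we replace the missing Euler characteristics by those of Morava $K$-theory \cite{HKR}. We localize them by means of a theorem of Bunke, Kasprowski and Winges \cite{BKW}, and we remove the resulting denominator by passing to powers of the convex set. In Section~\ref{commuting} we show (Theorem~\ref{ZG}) that, for a finite group $G$, the group $\Z\times G$ has ($F_S$) precisely when $G$ has prime power order. In Section~\ref{open} we prove that an infinite finitely generated group with ($F_S$) maps onto $\Z$ (Theorem~\ref{indicable}). We also list what remains open, since we do not classify noncommutative groups or general semigroups.

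\section{Preliminaries}\label{Prel}

We write $\N$ for the additive monoid of nonnegative integers and $I^\infty=[-1,1]^\N$ for the Hilbert cube. The abbreviations AR and ANR stand for compact metrizable absolute retract and absolute neighbourhood retract. For a $G$-space $X$ we write $X^G$ for the fixed point set and $X_{hG}=EG\times_GX$ for the Borel construction.

The Burnside ring $\Omega(G)$ of a finite group consists of the formal differences of finite $G$-sets. The \emph{mark} of a $G$-set at a subgroup $H$ is the number of its $H$-fixed points. Taking marks embeds $\Omega(G)$, with finite index, in the product of one copy of $\Z$ for each conjugacy class of subgroups.

\begin{lemma}\label{limit}
Let $X$ be the limit of an inverse sequence $X_0\leftarrow X_1\leftarrow\cdots$ of ANRs, where $X_0$ is an AR and all point inverses of the bonding maps are nonempty and contractible. Then $X\times I^\infty$ is homeomorphic to $I^\infty$. In particular, this holds for every AR $X$.
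\end{lemma}

\begin{proof}
By Edwards' theorem, each $X_n\times I^\infty$ is a Hilbert cube manifold, and $X_0\times I^\infty\cong I^\infty$. By Chapman's approximation theorem for cell-like maps, the bonding maps between these manifolds are uniform limits of homeomorphisms. Both theorems are in \cite{Chapman}. Brown's theorem \cite{Brown} now shows that the limit is homeomorphic to the first term.
\end{proof}

The next two lemmas are elementary. For groups they can be found, in substance, in \cite{MTT}.

\begin{lemma}\label{cube}
A countable monoid $S$ that fails $(F_S)$ acts on $I^\infty$ without a common fixed point, the unit acting as the identity. Conversely, if $S$ acts on an AR without a common fixed point, then it fails $(F_S)$.
\end{lemma}

\begin{proof}
Let $S$ act on $K$ without a common fixed point. The open sets $\{x:\lambda(sx)\neq\lambda(x)\}$, with $s\in S$ and $\lambda$ a continuous linear functional, cover $K$. Take the functionals occurring in a finite subcover. By the Stone--Weierstrass theorem, a continuous function on $K$ depends on only countably many functionals. We may therefore enlarge our finite set to a countable set $\Lambda$ such that each $\lambda\circ s$ ($\lambda\in\Lambda$, $s\in S$) is constant on the fibres of the map $K\to\R^\Lambda$.

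The action descends to the image of this map and still has no common fixed point. The image is compact, convex and metrizable, and hence an AR. The unit of $S$ retracts it onto an invariant AR $X$. Let $S$ act on the first factor of $X\times I^\infty\cong I^\infty$. The last step also proves the converse.
\end{proof}

From now on the unit always acts as the identity.

\begin{lemma}\label{closure}
The property $(F_S)$ passes to subgroups and quotients of groups. A group has $(F_S)$ if all its finitely generated subgroups do.
\end{lemma}

\begin{proof}
The case of quotients is clear. The last assertion follows from the finite intersection property of the fixed point sets. It therefore suffices to consider a finitely generated subgroup $H\leq G$ acting on $I^\infty$ without a fixed point. The maps $\phi:G\to I^\infty$ with $\phi(hg)=h\phi(g)$ for $h\in H$ form a space homeomorphic to $(I^\infty)^{H\backslash G}$. Right translation gives an action of $G$ on it without a fixed point.
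\end{proof}

\begin{lemma}\label{nerve}
Let a finite group $G$ act on a compact metrizable space $X$. There is an equivariant map from $X$ to a finite simplicial $G$-complex, each of whose isotropy groups fixes a point of $X$.
\end{lemma}

\begin{proof}
Choose for each $x$ a $G_x$-invariant open neighbourhood $U_x$ that is disjoint from its translates by elements outside $G_x$. Finitely many of these sets, with their translates, cover $X$. An equivariant partition of unity maps $X$ to the nerve of this cover. An element preserving a simplex of the nerve fixes its vertices.
\end{proof}

We shall use two of Oliver's results \cite{Oliver}.

\begin{thm}[Oliver]\label{Ol}
Let $G$ be a finite group.
\begin{enumerate}
\item[(a)] $G$ acts on a closed disc without a fixed point unless there are subgroups $P\trianglelefteq H\trianglelefteq G$ such that $P$ and $G/H$ have prime power order and $H/P$ is cyclic.
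\item[(b)] If the order of $G$ is not a prime power, then every finite complex of Euler characteristic $1$ is the fixed point set of a finite contractible $G$-CW complex.
\end{enumerate}
\end{thm}

\section{A fixed point theorem for finite groups}\label{finite}

Let $R$ be an associative ($E_1$) ring spectrum and let $\Gamma$ be a finite group. A module over the group ring $R[\Gamma]$ is an $R$-module with an action of $\Gamma$. It is \emph{perfect} if it is a compact object.

For a finite $\Gamma$-set $T$, consider the $\infty$-category of functors from the action groupoid of $T$ to $R$-modules. Let $\bK^\Gamma(T)$ be the nonconnective algebraic $K$-theory spectrum of its compact objects. This is covariant in $T$ by left Kan extension. It defines a homology theory $H^\Gamma_*$ on $\Gamma$-CW complexes with
\[
H^\Gamma_*(\Gamma/L)=K_*(R[L]),
\]
and the projection $\Gamma/L\to\mathrm{pt}$ gives induction of modules. We say that a class in $K_0(R[\Gamma])$ is \emph{carried by} $Y$ if it lies in the image of $H_0^\Gamma(Y)\to H_0^\Gamma(\mathrm{pt})$.

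We need two natural operations.
\begin{enumerate}
\item[(1)] Smashing with a finite $\Gamma$-set commutes with left Kan extension. Hence $\Omega(\Gamma)$ acts on $H^\Gamma_*$ by natural operators. On $H_*^\Gamma(\Gamma/L)$ it acts through the restriction $\Omega(\Gamma)\to\Omega(L)$.
\item[(2)] If $\Gamma=A\times H$, left Kan extension to the action groupoid of the $H$-set $T/A$ gives a natural map $H^\Gamma_*(Y)\to H^H_*(Y/A)$. When $Y$ is a point, it sends a module $M$ to its homotopy orbits $M_{hA}$.
\end{enumerate}

The following is a special case of the theorem of Bunke, Kasprowski and Winges on finitely homotopy $\cF$-amenable groups \cite[Section~5]{BKW}, which develops the transfer method of \cite{BLR}. Their hypothesis asks for a sequence of almost equivariant maps from ARs, of unrestricted dimension, to complexes of bounded dimension. We use a constant sequence of equivariant maps.

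\begin{thm}[\cite{BKW}]\label{FJ}
Let $\cF$ be a family of subgroups of $\Gamma$, closed under conjugation and passage to subgroups. Suppose that $\Gamma$ acts on an AR that admits an equivariant map to a finite-dimensional simplicial $\Gamma$-complex with isotropy groups in $\cF$. Then, for every $R$, the assembly map
\[
H^\Gamma_*(E_{\cF}\Gamma)\to K_*(R[\Gamma])
\]
is bijective, where $E_\cF\Gamma$ is the classifying space of the family.
\end{thm}

In particular, each class in $K_0(R[\Gamma])$ is then carried by a finite $\Gamma$-CW complex with isotropy groups in $\cF$.

For the rest of this section, $R$ is the Morava $K$-theory $K(n)$ at a prime $p$, for some $n\geq1$. It admits an $E_1$-structure \cite{Angeltveit}, and $\pi_*R=\Fp[v^{\pm1}]$ with $v$ of degree $2(p^n-1)$.

\begin{lemma}\label{Morava}
\begin{enumerate}
\item[(a)] The trivial module $R$ is perfect over $R[\Gamma]$ for every finite group $\Gamma$.
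\item[(b)] If $D$ is a finite abelian $p$-group, then $\pi_*(R\wedge BD_+)$ is concentrated in even degrees and is free of rank $|D|^n$ over $\pi_*R$.
\item[(c)] If $L$ is finite of order prime to $p$, then $K_j(R[L])=0$ for $j<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Tate spectrum $R^{t\Gamma}$ vanishes \cite{GS}. For an $R[\Gamma]$-module $M$, the spectrum $M^{t\Gamma}$ is a module over it and so vanishes too. Thus the functor $M\mapsto M^{h\Gamma}$ corepresented by $R$ is equivalent to $M\mapsto M_{h\Gamma}$, which preserves colimits.

(b) This is a standard computation; see \cite{HKR}.

(c) Let $k$ be the connective cover of $R$. The graded ring $\pi_*k[L]=\Fp[L][v]$ is noetherian of finite global dimension. Hence a $k[L]$-module is perfect exactly when its homotopy is finitely generated. Inverting $v$ gives a fibre sequence
\[
K(\mathcal T)\to K(k[L])\to K(R[L]),
\]
where $\mathcal T$ consists of the modules with finite total homotopy. The category $\mathcal T$ has a bounded $t$-structure whose heart is the noetherian category of finite $\Fp[L]$-modules. So its negative $K$-groups vanish \cite[Theorem~1.2]{AGH}. The negative $K$-groups of $k[L]$ are those of the semisimple ring $\Fp[L]$ \cite[Theorem~9.53]{BGT}, and they vanish as well. The long exact sequence proves (c).
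\end{proof}

Let $L$ have order prime to $p$ and let $M$ be a perfect $R[L]$-module. We define the \emph{character} of $M$ to be the alternating sum of the Brauer characters of the $\Fp[L]$-modules $\pi_jM$, for $0\leq j<2(p^n-1)$. Since the period is even, the character is additive on cofibre sequences. It is therefore defined on $K_0(R[L])$, and it commutes with induction.

The next lemma is our substitute for an equivariant Euler characteristic of $X^A$. A related use of abelian subgroups in algebraic $K$-theory appears in \cite{CMNN}.

\begin{lemma}\label{induced}
Let $A$ be a finite abelian $p$-group, let $H$ be a finite group of order prime to $p$, and let $A\times H$ act on an AR $X$. Let $d$ be the number of $(n+1)$-tuples that generate $A$. Then, for some $j\geq0$, the constant function $p^jd$ on $H$ is an integral combination of Brauer characters induced from subgroups of $H$ that fix a point of $X^A$.
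\end{lemma}

\begin{proof}
Put $\Gamma=A\times H$, and let $\cF$ consist of the subgroups that fix a point of $X$. By Lemma~\ref{Morava}(a), the trivial module defines a class $[R]\in K_0(R[\Gamma])$. By Lemma~\ref{nerve} and Theorem~\ref{FJ}, this class is the image of some $z\in H_0^\Gamma(Y)$, where $Y$ is a finite $\Gamma$-CW complex with isotropy groups in $\cF$.

Let $\mu$ be the M\"obius function of the subgroup lattice of $A$, and put
\[
\xi=\sum_{D\leq A}\mu(D,A)\,|D|\,[A/D]\in\Omega(A).
\]
The mark of $\xi$ at $E\leq A$ is $|A|\sum_{D\geq E}\mu(D,A)$. This equals $|A|$ if $E=A$ and $0$ otherwise. In particular $\xi^2=|A|\xi$.

Regard $\xi$ as an element of $\Omega(\Gamma)$. Since $|A|$ and $|H|$ are coprime, a subgroup that does not contain $A$ projects onto a proper subgroup of $A$. So $\xi$ restricts to zero on it, and $\xi$ annihilates the homology of every equivariant cell of the pair $(Y,Y^A)$. By induction on the cells, some power $\xi^N$, with $N\geq1$, annihilates $H_*^\Gamma(Y,Y^A)$. Thus $\xi^Nz$ comes from $H_0^\Gamma(Y^A)$, and $|A|^{N-1}\xi[R]$ is carried by $Y^A$.

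Now apply operation (2). It takes $[A/D]\cdot[R]$ to the class of $R\wedge BD_+$ with trivial action of $H$. Hence the class
\[
y=|A|^{N-1}\sum_{D\leq A}\mu(D,A)\,|D|\,[R\wedge BD_+]\in K_0(R[H])
\]
is carried by the $H$-complex $Y^A$. By Lemma~\ref{Morava}(b) and M\"obius inversion, the character of $y$ is the constant
\[
|A|^{N-1}\sum_{D\leq A}\mu(D,A)|D|^{n+1}=|A|^{N-1}d .
\]

Finally, a $k$-cell of $Y^A$ with isotropy group $L\leq H$ contributes $K_{-k}(R[L])$ to degree zero. By Lemma~\ref{Morava}(c), this vanishes for $k>0$. So $y$ is a sum of classes induced from the isotropy groups $L$ of the vertices. For each of these, $A\times L\in\cF$, which says that $L$ fixes a point of $X^A$.
\end{proof}

The integer $d$ is divisible by the order of the automorphism group of $A$, so a single application of the lemma need not give a fixed point. However, $d$ does not depend on $H$ or $X$. This leads to the main theorem of this section.

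\begin{thm}\label{AQC}
Let $p$ and $q$ be distinct primes. Let $A$ be a finite abelian $p$-group, $Q$ a finite $q$-group, and $C$ a finite cyclic group of order prime to $pq$. Then $A\times Q\times C$ has $(F_S)$.
\end{thm}

\begin{proof}
Put $B=Q\times C$ and let $c$ generate $C$. If the theorem fails, then by Lemma~\ref{cube} the group $A\times B$ acts on $K=I^\infty$ without a fixed point. Fix $n$ so large that the number $d$ of Lemma~\ref{induced} is positive.

For $m\geq1$, let $A\times B^m$ act on $K^m$, with $A$ acting diagonally and $B^m$ coordinatewise. No point of $K^A$ is fixed by all of $B$. Hence a subgroup of $B^m$ that fixes a point of $(K^m)^A$ lies in a product $L=B_1\times\dots\times B_m$ of \emph{proper} subgroups of $B$. By Lemma~\ref{induced} and transitivity of induction, some constant $p^jd$ is an integral combination of characters $\operatorname{Ind}_L^{B^m}\psi$, with $L$ of this form.

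Evaluate such a character at the central element $\gamma=(c,\dots,c)$. If $\gamma\notin L$, the value is $0$. If $\gamma\in L$, then each $B_i$ contains $C$ and so has index divisible by $q$. The value is then $[B^m:L]\,\psi(\gamma)$, which is $q^m$ times an algebraic integer.

Therefore $q^m$ divides $p^jd$, and hence divides $d$. This holds for every $m$, which is impossible.
\end{proof}

\section{Mappings that commute with a finite group}\label{commuting}

An action of $\N\times G$ is an action of $G$ together with one continuous mapping that commutes with it. Our first lemma combines Dold's fixed point transfer argument \cite{Dold} with the Segal conjecture.

Let $\pi^*$ denote stable cohomotopy. For a finite group $P$, Carlsson's theorem \cite{Carlsson} identifies $\pi^0(BP)$, which is the inverse limit of $\pi^0$ of the finite skeleta, with the completion of $\Omega(P)$ at its augmentation ideal. If $P$ is a $p$-group, then $\Omega(P)$ embeds in this completion \cite{Laitinen}.

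\begin{lemma}\label{NP}
If $P$ is a finite $p$-group, then $\N\times P$ has $(F_S)$.
\end{lemma}

\begin{proof}
Suppose that $P$ acts on $K=I^\infty$, that $f:K\to K$ is continuous and equivariant, and that they have no common fixed point. The fixed point set of $f$ has a closed invariant neighbourhood $U$ that misses $K^P$. By Lemma~\ref{nerve}, $U$ maps equivariantly to a finite $P$-complex $Y$ with $Y^P=\emptyset$.

Choose $\xi\in\Omega(P)$ with nonzero mark at $P$ and zero marks at all proper subgroups. Its image in $\pi^0(BP)$ vanishes on $BH$ for each proper subgroup $H$. By induction on the cells of $Y$, some power $\eta$ of this image vanishes on $Y_{hP}$. Since $\xi$ is not nilpotent, $\eta$ is nonzero on some finite skeleton $B$ of $BP$. Let $E\to B$ be the associated principal $P$-covering.

Let $\widetilde K$ be the convex set of all maps $P\to K$, on which $P$ acts by permuting coordinates. Define an equivariant embedding $\iota:K\to\widetilde K$ by $\iota(x)(g)=g^{-1}x$. The continuous left inverses of $\iota$ form a nonempty convex set, and $P$ acts on this set by conjugation. As $E$ is a free $P$-complex, there is an equivariant map
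\[
r:E\times\widetilde K\to K\qquad\text{with}\qquad r(e,\iota x)=x .
\]

Let $W$ be the space of maps $P\to\R^k$. Let $\tau:\widetilde K\to W$ retain the first $k$ coordinates. Let $\sigma:W\to\widetilde K$ truncate each coordinate to $[-1,1]$ and append zeros. Put
\[
h(e,y)=\tau\iota f\bigl(r(e,\sigma y)\bigr)\qquad(e\in E,\ y\in W).
\]
This map is equivariant and bounded.

Suppose that $h(e,y)=y$, and put $x=r(e,\sigma y)$. Then $x=r(e,\sigma\tau\iota f(x))$. As $k\to\infty$, the map $\sigma\tau$ tends uniformly to the identity, so $x$ is uniformly close to $r(e,\iota f(x))=f(x)$. Fix $k$ so large that all such points $x$ lie in the interior of $U$.

Consider the vector bundle $V=E\times_PW$ over $B$, and let $Z\subset V$ be the compact set defined by $h(e,y)=y$. The map $(e,y)\mapsto r(e,\sigma y)$ shows that, on a neighbourhood of $Z$, the projection to $BP$ factors through $Y_{hP}$. So $\eta$ vanishes on that neighbourhood.

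Choose a bundle $V'$ with $V\oplus V'=B\times\R^m$. The map $y\mapsto y-h(e,y)$ on $V$, together with the identity on $V'$, gives a map $s:B\times\R^m\to\R^m$. It has zero set $Z$ and lies at bounded distance from the projection. Hence $s$ represents the suspension class $u\in\widetilde\pi^m(B_+\wedge S^m)$, and $u$ is supported on $Z$. Since $\eta$ vanishes near $Z$, we get $\eta u=0$. But $\eta u$ is the $m$-fold suspension of $\eta|_B\neq0$, a contradiction.
\end{proof}

The converse comes from a contractible complex with a disconnected fixed point set.

\begin{lemma}\label{NG}
If $G$ is a finite group whose order is not a prime power, then $\N\times G$ fails $(F_S)$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{Ol}(b) to the disjoint union of a point and a circle. After replacing the resulting complex by an equivariantly homotopy equivalent one, we obtain a finite contractible simplicial $G$-complex $F$. Its fixed point set is a disjoint union $F_0\sqcup F_1$ of nonempty subcomplexes.

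Attach the interval $[0,\frac12]$ by its right end to a vertex of $F_0$. Attach a disjoint interval $[\frac12,1]$ by its left end to a vertex of $F_1$. Let $G$ act trivially on both intervals, and call the resulting contractible complex $Z$. Let $\alpha:Z\to[0,1]$ be the identity on the intervals and equal to $\frac12$ on $F$. Each point inverse of $\alpha$ is a point or $F$.

We have $Z^G=Z_0\sqcup Z_1$, where
\[
Z_0=[0,\tfrac12]\cup F_0,\qquad Z_1=F_1\cup[\tfrac12,1].
\]
Choose an invariant piecewise linear function $\beta:Z\to[0,1]$ equal to $1$ on $Z_0$ and to $0$ on $Z_1$. Since $\alpha\leq\frac12$ on $Z_0$ and $\alpha\geq\frac12$ on $Z_1$, the functions $\alpha$ and $\beta$ agree nowhere on $Z^G$. Put
\[
X=\{(z_0,z_1,\dots)\in Z^\N:\ \alpha(z_{i+1})=\beta(z_i)\text{ for all }i\}.
\]
The diagonal action of $G$ on $X$ commutes with the shift. A common fixed point would be a constant sequence $(z,z,\dots)$ with $z\in Z^G$ and $\alpha(z)=\beta(z)$. So there is none.

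Let $X_n\subset Z^{n+1}$ be defined by the equations with $i<n$. It is a compact polyhedron. The point inverses of $X_{n+1}\to X_n$ are point inverses of $\alpha$, and $X=\varprojlim X_n$. By Lemma~\ref{limit}, $X\times I^\infty$ is a Hilbert cube. Let $\N\times G$ act on its first factor.
\end{proof}

The shift just constructed need not be invertible. We correct this by a two-sided variant of the mapping telescope used in \cite{CF}.

\begin{lemma}\label{invert}
Let $G$ be a countable group. If $\N\times G$ fails $(F_S)$, then so does $\Z\times G$.
\end{lemma}

\begin{proof}
Let $G$ act on $K=I^\infty$, commuting with $f:K\to K$, with no common fixed point. Let $L$ be the closed subset of $[-\infty,\infty]\times K^\Z$ consisting of the pairs $(s,x)$ such that
\[
x_{n+1}=f(x_n)\ \text{ for all }n>s,\qquad x_{n-1}=f(x_n)\ \text{ for all }n<s .
\]
Let $G$ act diagonally on $x$. Let $\Z$ act by translating $s$ and the indices of $x$ simultaneously. At a common fixed point we would have $s=\pm\infty$, and $x$ would be a constant sequence whose value is fixed by $f$ and $G$. So there is none. It remains to show that $L\times I^\infty\cong I^\infty$.

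For $N\geq1$, let $L_N$ be the part of $L$ where $|s|\leq N$. If $s=k$ is an integer, then $x_{k-1},x_k,x_{k+1}$ are free and determine $x$. If $k<s<k+1$, the same is true of $x_k,x_{k+1}$. Thus $L_N$ is a finite chain of copies of $K^3$ and $[0,1]\times K^2$, in which consecutive members meet in a copy of $K^2$. Hence $L_N$ is an AR.

Define a retraction $\rho_N:L\to L_N$ as follows. If $s\leq-N$, replace $s$ by $-N$, keep $x_n$ for $n\geq-N-1$, and recompute the other coordinates by the rule $x_{n-1}=f(x_n)$. Proceed symmetrically if $s\geq N$. Then $\rho_N\rho_{N+1}=\rho_N$, and $\rho_N$ tends uniformly to the identity. So $L=\varprojlim L_N$.

Consider the inverse image of $(-N,x)$ in $L_{N+1}$. It is a single point unless $x_{-N+1}=f(x_{-N})$. In that case it is the arc $[-N-1,-N]\times\{x\}$, with a copy of $K$ attached at the end $s=-N-1$, where the coordinate $x_{-N-2}$ becomes free. The same description holds at $s=N$, and all other point inverses are points. Lemma~\ref{limit} now applies.
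\end{proof}

\begin{thm}\label{ZG}
For a finite group $G$, the following are equivalent.
\begin{enumerate}
\item[(a)] The order of $G$ is a prime power (possibly $1$).
\item[(b)] The semigroup $\N\times G$ has $(F_S)$.
\item[(c)] The group $\Z\times G$ has $(F_S)$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemmas~\ref{NP} and~\ref{NG} show that (a) and (b) are equivalent. A homeomorphism and its inverse have the same fixed points, so (b) implies (c). Lemma~\ref{invert} gives the converse.
\end{proof}

\section{Schauder's fixed point property for commutative groups}\label{commutative}

Recall that a commutative group has \emph{torsion-free rank one} if it contains a copy of $\Z$ but no copy of $\Z^2$. An abelian $p$-group is locally cyclic exactly when it contains no copy of $C_p^2$. We can now prove the main theorem of the paper.

\begin{thm}\label{main}
For a commutative group $G$, the following are equivalent.
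\begin{enumerate}
\item[(a)] $G$ has $(F_S)$.
\item[(b)] $G$ has no subgroup isomorphic to any of
\[
\Z^2,\qquad \Z\times C_{pq},\qquad C_{pqr}\times C_{pqr},
\]
where $p,q,r$ are distinct primes.
\item[(c)] Either $G$ is a torsion group and at most two of its primary components are not locally cyclic, or $G$ has torsion-free rank one and its torsion subgroup is a $p$-group (possibly trivial) for some prime $p$.
\end{enumerate}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). By Lemma~\ref{closure}, it suffices to show that the groups in (b) fail ($F_S$). The group $C_{pqr}\times C_{pqr}$ has no series $P\trianglelefteq H\trianglelefteq G$ as in Theorem~\ref{Ol}(a). Indeed, one of the three primes would divide neither $|P|$ nor $|G/H|$, and then $H/P$ would not be cyclic. So this group fails ($F_S$), and hence so does $\Z^2$, which maps onto it. The group $\Z\times C_{pq}$ fails ($F_S$) by Theorem~\ref{ZG}.

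(b)$\Rightarrow$(c). This follows from the two facts recalled before the theorem.

(c)$\Rightarrow$(a). By Lemma~\ref{closure}, it suffices to treat the finitely generated subgroups of $G$. In the first case of (c), such a subgroup is finite with at most two noncyclic Sylow subgroups. It is then of the form $A\times Q\times C$ of Theorem~\ref{AQC}. In the second case it is a subgroup of $\Z\times P$ for some finite $p$-group $P$, and Theorem~\ref{ZG} applies.
\end{proof}

\begin{example}
Fix $n\geq1$. Consider commuting families of homeomorphisms $T$ of a compact convex set, each satisfying $T^n=\mathrm{id}$. Every such family has a common fixed point if and only if $n$ has at most two distinct prime divisors. The smallest value for which this fails is $n=30$.
\end{example}

\begin{example}
A homeomorphism of prime power period shares a fixed point with every continuous mapping that commutes with it. On the other hand, there are two commuting homeomorphisms of the Hilbert cube, one of period $6$, with no common fixed point.
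\end{example}

\begin{example}
The groups $\Q/\Z\times C_6$ and $\Q\times C_2^{\,k}$ have ($F_S$) for every $k$. The groups $\Q/\Z\times C_{30}$ and $\Q\times\Q/\Z$ do not. Thus the circle group fails ($F_S$) when it is made discrete, although it has the property for jointly continuous actions in its usual topology \cite{LZ}.
\end{example}

The second case of Theorem~\ref{main}(c) extends to nilpotent groups.

\begin{cor}\label{nilpotent}
Let $G$ be a nilpotent group with torsion subgroup $T\neq G$. Then $G$ has $(F_S)$ if and only if $T$ is a $p$-group and $G/T$ embeds in $\Q$.
\end{cor}

\begin{proof}
Suppose that $G$ has ($F_S$). Then $G/T$ contains no copy of $\Z^2$, so each of its elements has a nonzero power in the centre. The centre of a torsion-free nilpotent group is closed under taking roots. Hence $G/T$ is abelian of rank one.

Suppose that $a,b\in T$ have distinct prime orders $p,q$. They commute, since $T$ is nilpotent. If $t$ has infinite order, the torsion subgroup of $\langle t,a,b\rangle$ is finite, so a nonzero power of $t$ centralizes it. This gives a subgroup $\Z\times C_{pq}$, contrary to Theorem~\ref{main}.

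Conversely, assume the two conditions. A finitely generated subgroup of $G$ is either a finite $p$-group $P$, which is covered by Lemma~\ref{NP}, or a semidirect product $P\rtimes\langle t\rangle$. By nilpotency, conjugation by $t$ is an automorphism $\theta$ of $P$ whose order $m$ is a power of $p$.

Given an action of $P\rtimes\langle t\rangle$ on $K$, consider $m$-tuples $(x_i)_{i\in\Z/m}$ of points of $K$, and put
\[
f(x)_i=tx_{i-1},\qquad (gx)_i=\theta^i(g)x_i\quad(g\in P).
\]
This action of $P$ and the cyclic shift generate a finite $p$-group that commutes with $f$. By Lemma~\ref{NP} they have a fixed point in common with $f$. It is a constant tuple whose value is fixed by $t$ and by $P$.
\end{proof}

\section{Some remarks and open problems}\label{open}

Every commutative group is amenable, so Theorem~\ref{main} shows that ($F_S$) is governed by rank and by the primes present, rather than by amenability. There is also a strong restriction on arbitrary groups. Its proof uses Busemann functions, whose role in fixed point theory is described in \cite{Karlsson}, and max-plus convexity, as in \cite{Zarichnyi}.

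\begin{thm}\label{indicable}
An infinite finitely generated group $G$ with $(F_S)$ admits a homomorphism onto $\Z$.
\end{thm}

\begin{proof}
Let $\Sigma$ be a finite symmetric generating set, with word length $|\cdot|$. Let $\Lambda$ be the set of functions $\phi:G\to\R$ such that
\[
\phi(1)=0,\qquad \max_{s\in\Sigma}\phi(gs)=\phi(g)+1\quad(g\in G).
\]
It is a closed subset of the cube $T=\prod_g[-|g|,|g|]$. It is nonempty, since it contains every pointwise limit point of the functions $g\mapsto|\gamma_n|-|g^{-1}\gamma_n|$, where $|\gamma_n|\to\infty$.

We claim that $\Lambda$ is a retract of $T$. Fix a metric $\delta$ on $T$. Choose a locally finite partition of unity $(t_i)$ on $T\setminus\Lambda$, and points $\phi_i\in\Lambda$, such that $\delta(y,\phi_i)\leq3\,\delta(y,\Lambda)$ whenever $t_i(y)>0$. Let $r$ be the identity on $\Lambda$, and for $y\notin\Lambda$ put
\[
r(y)(g)=\log\frac{\max_i t_i(y)e^{\phi_i(g)}}{\max_i t_i(y)} .
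\]
The second equation defining $\Lambda$ is preserved by adding constants and by taking finite maxima. So $r(y)\in\Lambda$. The map $r$ is continuous off $\Lambda$. It is also continuous at points of $\Lambda$, because $r(y)(g)$ lies between the least and the greatest of the values $\phi_i(g)$ with $t_i(y)>0$. Hence $\Lambda$ is an AR.

The group acts on $\Lambda$ by $(h\phi)(g)=\phi(h^{-1}g)-\phi(h^{-1})$. By Lemma~\ref{cube} there is a fixed point. It is a nonzero homomorphism $G\to\R$, and its image is a nontrivial finitely generated free abelian group.
\end{proof}

\begin{remark}
By Theorem~\ref{indicable} and Lemma~\ref{closure}, a torsion group with ($F_S$) is locally finite, and a torsion-free group with ($F_S$) is locally indicable. In particular, Grigorchuk's group and all infinite finitely generated simple groups fail ($F_S$), whether or not they are amenable.
\end{remark}

Our methods leave the following problems undecided.

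\begin{question}
Is every infinite finitely generated group with ($F_S$) virtually cyclic? In particular, does every torsion-free group with ($F_S$) embed in $\Q$?
\end{question}

Corollary~\ref{nilpotent} gives a positive answer for nilpotent groups.

\begin{question}
Does the alternating group $A_4$ have ($F_S$)? Does the nontrivial semidirect product $C_3\rtimes\Z$?
\end{question}

The proof of Theorem~\ref{AQC} uses that $A$ is central, since otherwise $A\times B^m$ does not act on $K^m$. The proof of Corollary~\ref{nilpotent} uses that $\theta$ has $p$-power order.

\begin{question}
Which commutative semigroups have ($F_S$)?
\end{question}

A necessary condition is that the universal group of the semigroup satisfy Theorem~\ref{main}(c). By Theorem~\ref{ZG}, this condition is also sufficient for the semigroups $\N\times G$ with $G$ finite and commutative.

\end{document}
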